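\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}
\newcommand{\vnt}{\mathbin{\overline{\otimes}}}
\newcommand{\ol}{\overline}
\newcommand{\Bimod}{\operatorname{Bimod}}
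\newcommand{\Repfin}{\operatorname{Rep_{fin}}}
\newcommand{\QN}{\operatorname{QN}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the Falgui\`eres--Raum theorem\\[3pt] on bimodule categories of II$_1$ factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Falgui\`eres and Raum associated a tensor C$^*$-category with every quasi-regular depth 2 inclusion $N \subset Q$ for which $N$ and $N' \cap Q$ are hyperfinite. They proved that it is the bimodule category of uncountably many pairwise non stably isomorphic II$_1$ factors. We give a short proof, in which depth 2 serves only to identify the category. We amalgamate $Q$ with a property (T) factor along a coarse hyperfinite subfactor, and we construct this subfactor by an elementary argument.
\end{abstract}

\section{Introduction}

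The finite index bimodules over a II$_1$ factor $M$ form a tensor C$^*$-category $\Bimod(M)$. From it one can read off the outer automorphism group, the fundamental group and the finite index subfactors of $M$. The difficulty in computing $\Bimod(M)$ lies in showing that there are no bimodules besides the visible ones.

Building on the work of Ioana, Peterson and Popa on amalgamated free products \cite{IPP}, Vaes found factors whose bimodule category is trivial \cite{Va09}. Falgui\`eres and Vaes realized the representation categories of compact groups \cite{FV}, and explicit calculations for generalized Bernoulli crossed products followed in \cite{Va08,DV}. Falgui\`eres and Raum then realized all finite tensor C$^*$-categories, as well as categories with uncountably many irreducible objects. They deduced this from the following theorem, which is the main result of \cite{FR}.

\begin{thmstar}[Falgui\`eres--Raum]\label{thm:A}
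Let $N \subset Q$ be a quasi-regular depth 2 inclusion of II$_1$ factors, with basic construction $Q_1$. If $N$ and $N' \cap Q$ are hyperfinite, then uncountably many pairwise non stably isomorphic II$_1$ factors $M$ satisfy $\Bimod(M) \simeq \Bimod(Q \subset Q_1)$ as tensor C$^*$-categories.
\end{thmstar}

For any inclusion $N \subset Q$ of II$_1$ factors, let $\Bimod_N(Q)$ be the category of finite index $Q$-$Q$-bimodules $H$ such that both $H$ and its contragredient $\ol H$ embed, as $N$-$Q$-bimodules, into a multiple of $\Lt(Q)$. In the setting of Theorem \ref{thm:A}, this is the category realized in \cite{FR}; see Section \ref{sec:cat}. We obtain Theorem \ref{thm:A} from the following more general statement.

\begin{thmstar}\label{thm:B}
Let $N \subset Q$ be a quasi-regular inclusion of II$_1$ factors. If $N$ and $N' \cap Q$ are hyperfinite, then uncountably many pairwise non stably isomorphic II$_1$ factors $M$ satisfy $\Bimod(M) \simeq \Bimod_N(Q)$ as tensor C$^*$-categories.
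\end{thmstar}

Put $B = N' \cap Q$. As in \cite{FR}, we take $M = (P \vnt B) *_{N \vnt B} Q$ for a suitable factor $P \supset N$. The proof has two steps.
\begin{enumerate}
\item We take a property (T) factor $P$ and embed $N$ in it so that $\Lt(P) \ominus \Lt(N)$ and all non-trivial irreducible finite index $P$-$P$-bimodules become coarse over $N$.
\item We show that every finite index $M$-$M$-bimodule is trivial over $P$, and hence comes from $\Bimod_N(Q)$. This rests on one observation: $Q$ preserves the span of the $N$-subbimodules of finite right dimension, and a coarse bimodule has none.
\end{enumerate}

In \cite{FR}, the subfactor $N$ is instead quasi-regular in a twisted group factor $P$. The $N$-$N$-bimodules coming from $P$ must then be counted, made free from those coming from $Q$ by the Baire category theorem of \cite{Va09}, and eliminated one kind at a time. Coarseness makes all of this unnecessary. We also do not need the restriction theorem \cite[Theorem 3.11]{Va08}, the control of quasi-normalizers from \cite{IPP}, or groups without finite dimensional representations. Apart from standard facts on bimodules and Popa's intertwining criterion, we quote two results, and both have counterparts in \cite{FR}. One locates property (T) subfactors of amalgamated free products (Theorem \ref{thm:IPP}). The other says that no separable factor contains all property (T) factors (Theorem \ref{thm:Oz}).

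The algebra $M$, the functor of Section \ref{sec:functor}, and the use of property (T) against the hyperfiniteness of $B$ in Lemma \ref{lem:locate} are due to Falgui\`eres and Raum. The closest work to our first step is that of Fern\'andez Quero, Ioana and Tan \cite{FIT}. They combine coarse hyperfinite subfactors, the separability coming from property (T), and \cite{IPP} to construct factors $M_1 *_R M_2$ all of whose embeddings into their amplifications are trivial. In particular, these factors have trivial bimodule category. Our Proposition \ref{prop:coarse} is a special case of their strengthening \cite[Section 1.5]{FIT} of Popa's coarseness theorem \cite{Po21}. We prove it in full, following the inductive scheme of those papers, with a short random sign computation as the inductive step. Our contribution is this computation and the argument of Section \ref{sec:surj}, which handles an arbitrary quasi-regular $Q$. No result of \cite{FR}, \cite{FIT} or \cite{Po21} is used without proof.

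\section{Preliminaries and notations}

Hilbert spaces and preduals are separable. Homomorphisms are normal $*$-homomorphisms, not necessarily unital. Traces are denoted by $\tau$. We write $T^n = \rM_n(\C) \ot T$, and $X^\infty$ for the countably infinite multiple of a module $X$. We refer to \cite{AP} for the basic theory.

\subsection{Bimodules}\label{sec:bim}

Let $S,T$ be tracial von Neumann algebras. A \emph{map} between $S$-$T$-bimodules is a bounded bimodular operator. Two bimodules are \emph{disjoint} if there is no non-zero map between them. We write $X \preceq Y$ if $X$ embeds into $Y^\infty$. This relation is transitive and is preserved by Connes tensor products. By polar decomposition and maximality, the closed span $X_1$ of the ranges of all maps $Y \to X$ satisfies $X_1 \preceq Y$, while $X \ominus X_1$ is disjoint from $Y$. Hence
\begin{equation}\label{eq:test}
X \preceq Y \quad\Longleftrightarrow\quad \text{no non-zero subbimodule of $X$ is disjoint from $Y$.}
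\end{equation}

A bimodule is \emph{right finite} if it has finite right dimension, and has \emph{finite index} if both dimensions are finite. The \emph{discrete part} of $X$ is the closed span of its right finite subbimodules, and $X$ is \emph{discrete} if it equals its discrete part. We call $X$ \emph{coarse} if $X \preceq \Lt(S) \ot \Lt(T)$. We use the following facts freely.
\begin{itemize}
\item Maps send discrete parts into discrete parts. So subbimodules of discrete bimodules are discrete.
\item If $X$ is coarse, then so is $X \ot_T Y$ for every $T$-$T_1$-bimodule $Y$, since it is $\preceq \Lt(S) \ot Y$.
\item If $S$ is a II$_1$ factor, then a coarse bimodule has zero discrete part. Indeed, a non-zero projection in $S^\op \vnt T$ has infinite trace in $\rB(\Lt(S)) \vnt T$. Symmetrically, if $T$ is a II$_1$ factor, then a non-zero coarse bimodule has infinite left dimension.
\end{itemize}

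A homomorphism $\psi : S \to \rB(V) \vnt T$ defines the bimodule $H(\psi) = \psi(1)(V \ot \Lt(T))$, of right dimension $(\Tr \ot \tau)(\psi(1))$. If $T$ is a II$_1$ factor, every right finite bimodule has this form with $V = \C^n$.

\subsection{Quasi-regular inclusions}\label{sec:qr}

For an inclusion $N \subset Q$ of II$_1$ factors, $\QN_Q(N)$ is the $*$-algebra of all $x \in Q$ such that $Nx \subset \sum_i x_i N$ and $xN \subset \sum_i N y_i$ for finitely many $x_i,y_i \in Q$. The inclusion is \emph{quasi-regular} if $\QN_Q(N)$ is weakly dense in $Q$. In that case the finite index bimodules $\ol{NxN}$, $x \in \QN_Q(N)$, span $\Lt(Q)$. So $\Lt(Q)$ is a direct sum of irreducible finite index $N$-$N$-bimodules.

\begin{lemma}\label{lem:qr}
Let $N \subset Q$ be quasi-regular and let $H$ be a $Q$-$T$-bimodule. The discrete part of the $N$-$T$-bimodule $H$ is invariant under $Q$.
\end{lemma}
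\begin{proof}
If $L \subset H$ is a right finite $N$-$T$-subbimodule and $Nx \subset \sum_i x_i N$, then $\ol{NxL} \subset \ol{\sum_i x_i L}$ is right finite. So the discrete part is invariant under $\QN_Q(N)$, and hence under $Q$.
\end{proof}

\subsection{Intertwining and property (T)}\label{sec:int}

Let $T_0 \subset T$ be tracial and let $\psi : S \to T^n$ and $\theta : S \to T_0^m$ be homomorphisms. An $S$-$T_0$-map $H(\theta) \to H(\psi)$ is given by a matrix $v$ over $\Lt(T)$ with $\psi(x)v = v\theta(x)$. Taking the polar part of $v$ gives the following.
\begin{equation}\label{eq:frob}
\text{If there is a non-zero map $H(\theta) \to H(\psi)$, there is one $H(\theta) \ot_{T_0} \Lt(T) \to H(\psi)$.}
\end{equation}
One writes $\psi(S) \prec_T T_0$ if this happens for some $\theta$. By Popa's criterion \cite[Theorem 2.1]{Po06}, this is equivalent to each of the following conditions, where $p = \psi(1)$ and $e$ is the Jones projection of $T_0^n \subset T^n$.
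\begin{itemize}
\item The $S$-$T_0$-bimodule $H(\psi)$ has non-zero discrete part.
\item The space $\Lt(p\langle T^n,e\rangle p)$ contains a non-zero $\psi(S)$-central vector.
\end{itemize}

A II$_1$ factor $P$ has \emph{property (T)} \cite{CJ} if there are a finite set $\Sigma \subset \cU(P)$ and $\varepsilon > 0$ as follows: a $P$-$P$-bimodule has a non-zero central vector whenever it has a unit vector $\xi$ with $\|u\xi - \xi u\| < \varepsilon$ for all $u \in \Sigma$.

\begin{theorem}[{\cite[Theorem 4.3]{IPP}; see also \cite[Theorem 5.4]{PV}}]\label{thm:IPP}
Let $M = M_1 *_D M_2$ be an amalgamated free product of tracial von Neumann algebras. If $P$ is a II$_1$ factor with property (T) and $\psi : P \to M^n$ is a non-zero homomorphism, then $\psi(P) \prec_M M_1$ or $\psi(P) \prec_M M_2$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1 and 2]{Oz}; see also \cite{NPS}}]\label{thm:Oz}
There is an uncountable family $(P_i)_{i \in I}$ of property (T) II$_1$ factors such that, for every II$_1$ factor $S$, only countably many $P_i$ admit a non-zero homomorphism into some $S^n$.
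\end{theorem}

\subsection{Tensor C$^*$-categories arising from subfactors}\label{sec:cat}

For an inclusion $N \subset Q$ of II$_1$ factors, let $\cE(N \subset Q)$ be the category of homomorphisms $\psi : Q \to \rB(V) \vnt Q$ such that
\[ (\Tr \ot \tau)(\psi(1)) < \infty \qquad\text{and}\qquad \psi(x) = \psi(1)(1 \ot x) \quad\text{for all } x \in N .\]
The morphisms $\psi_1 \to \psi_2$ are the matrices $a = \psi_2(1)a\psi_1(1)$ over $Q$ with $a\psi_1(x) = \psi_2(x)a$ for all $x \in Q$. Their entries automatically lie in $N' \cap Q$, as do those of $\psi(1)$. The tensor product of objects is $(\id \ot \psi_2) \circ \psi_1$. That of morphisms $a : \psi_1 \to \psi_1'$ and $b : \psi_2 \to \psi_2'$ is $(\id \ot \psi_2')(a)(1 \ot b)$.

The assignment $\psi \mapsto H(\psi)$ is a fully faithful tensor C$^*$-functor. Its essential image consists of the right finite $Q$-$Q$-bimodules $H$ with $H \preceq \Lt(Q)$ as $N$-$Q$-bimodules. A $Q$-$Q$-bimodule has finite index if and only if it has a conjugate, and the conjugate is then the contragredient \cite{LR,BDH}. Therefore
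\begin{equation}\label{eq:dual}
\Bimod_N(Q) \simeq \{\psi \in \cE(N \subset Q) \mid \psi \text{ has a conjugate in } \cE(N \subset Q)\} .
\end{equation}

As in \cite{FR}, depth 2 is meant in the sense of \cite{EV}. By \cite[Theorem 3.10]{EV}, it says that the algebra of $N$-$Q$-maps of $\Lt(Q_1)$ acts faithfully on the space of $N$-$Q$-maps $\Lt(Q) \to \Lt(Q_1)$. By \eqref{eq:test}, this means that
\begin{equation}\label{eq:depth}
\Lt(Q_1) \cong \Lt(Q) \ot_N \Lt(Q) \preceq \Lt(Q) \quad\text{as $N$-$Q$-bimodules.}
\end{equation}

The category $\Bimod(Q \subset Q_1)$ has two descriptions in \cite{FR}. It is introduced as the subcategory $\cC_0 \subset \Bimod(Q)$ generated by the finite index subbimodules of $\Lt(Q_1)$. It is then used as the category $\cC_1$ of all finite index bimodules $H(\psi)$ with $\psi \in \cE(N \subset Q)$. When $[Q:N] = \infty$, the two can differ. For an outer action of an infinite group $G$ and $Q = N \rtimes G$, the category $\cC_0$ is trivial, while $\cC_1 \simeq \Repfin(G)$. We prove Theorem \ref{thm:A} for both descriptions.

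\begin{lemma}\label{lem:depth}
Let $N \subset Q$ be quasi-regular of depth 2. Then $\cC_1 = \Bimod_N(Q)$. Moreover, $\cC_0 = \Bimod_N(Q)$, unless $\Lt(Q_1)$ has no non-zero finite index subbimodule, in which case $\cC_0$ is trivial.
\end{lemma}
\begin{proof}
Let $H \in \cC_1$ and let $Y \subset \ol H$ be a non-zero $N$-$Q$-subbimodule. As $N$-$N$-bimodules, $\ol H \preceq \ol{\Lt(Q)} \cong \Lt(Q)$. So $Y$ is not disjoint from some finite index $N$-$N$-subbimodule $Z \subset \Lt(Q)$. By \eqref{eq:frob} and \eqref{eq:depth}, $Y$ is not disjoint from the $N$-$Q$-bimodule $Z \ot_N \Lt(Q) \preceq \Lt(Q)$. Now \eqref{eq:test} gives $\ol H \in \cC_1$, so that $\cC_1 = \Bimod_N(Q)$.

By \eqref{eq:depth}, $\cC_0 \subset \cC_1$. Suppose that $0 \neq H_0 \subset \Lt(Q_1)$ has finite index, and let $H \in \cC_1$. Then
\[ H_0 \ot_Q H \subset \Lt(Q) \ot_N H \preceq \Lt(Q) \ot_N \Lt(Q) \cong \Lt(Q_1) \]
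as $Q$-$Q$-bimodules. So $H_0 \ot_Q H$ belongs to $\cC_0$, and hence so does $H \subset \ol{H_0} \ot_Q H_0 \ot_Q H$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

Let $N \subset Q$ be quasi-regular, and assume that $B = N' \cap Q$ is hyperfinite. Put $D = N \vee B \cong N \vnt B$. We consider II$_1$ factors $P \supset N$ with the following properties.
\begin{itemize}
\item[$(\cP_1)$] $P$ has property (T) and admits no non-zero homomorphism into any $Q^n$.
\item[$(\cP_2)$] The $N$-$N$-bimodule $\Lt(P) \ominus \Lt(N)$ is coarse.
\item[$(\cP_3)$] There is a discrete $P$-$P$-bimodule $K$, coarse as an $N$-$N$-bimodule, such that $L \preceq \Lt(P) \oplus K$ for every right finite $P$-$P$-bimodule $L$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume $(\cP_1)$--$(\cP_3)$ and $Q \neq D$. Put $A = P \vnt B$. Then $M = A *_D Q$ is a II$_1$ factor and $\Bimod(M) \simeq \Bimod_N(Q)$ as tensor C$^*$-categories.
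\end{theorem}

\noindent{\bf Outline.} Section \ref{sec:functor} gives a fully faithful functor $F : \Bimod_N(Q) \to \Bimod(M)$, and Section \ref{sec:surj} shows that it is essentially surjective. Section \ref{sec:P} constructs $N \subset P$. Theorems \ref{thm:A} and \ref{thm:B} are deduced in Section \ref{sec:end}.

\medskip
Until the end of Section \ref{sec:surj} we keep the assumptions of Theorem \ref{thm:main}. Write $A^\circ = \Lt(A) \ominus \Lt(D)$ and $Q^\circ = \Lt(Q) \ominus \Lt(D)$. Let $\cY \subset \Lt(M)$ be the $D$-$A$-bimodule spanned by the reduced words whose first letter lies in $Q \ominus D$. Sorting reduced words gives
\begin{align}
\Lt(M) &= \Lt(A) \oplus \bigl(\Lt(A) \ot_D \cY\bigr) && \text{as $A$-$A$-bimodules,} \label{eq:A}\\
\Lt(M) \ominus \Lt(Q) &= \Lt(Q) \ot_D A^\circ \ot_D \bigl(\Lt(D) \oplus \cY\bigr) && \text{as $Q$-$D$-bimodules.} \label{eq:Q}
\end{align}

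\subsection{A fully faithful functor $F : \Bimod_N(Q) \to \Bimod(M)$}\label{sec:functor}

\begin{lemma}\label{lem:coarse}
The $N$-$N$-bimodule $\Lt(M) \ominus \Lt(Q)$ is coarse. Consequently, $N' \cap M = P' \cap M = B$ and $M$ is a II$_1$ factor.
\end{lemma}
\begin{proof}
Write $\Lt(Q) = \bigoplus_i X_i \ot V_i$, where the $X_i$ are pairwise non-isomorphic irreducible $N$-$N$-bimodules and the $V_i$ are multiplicity spaces. The right action of $B$ commutes with both actions of $N$, so it acts on the $V_i$ only. Hence $\Lt(Q)$ is a coarse $N$-$B$-bimodule. By $(\cP_2)$,
\[ A^\circ \preceq \Lt(N) \ot \Lt(N) \ot \Lt(B) \cong \Lt(D) \ot_B \Lt(D) \]
as $D$-$D$-bimodules. So $\Lt(Q) \ot_D A^\circ \preceq \Lt(Q) \ot_B \Lt(D)$ is a coarse $N$-$D$-bimodule, and \eqref{eq:Q} gives the first claim. A coarse bimodule has no non-zero central vector, so $N' \cap M = B \subset P' \cap M$. In particular, the center of $M$ lies in that of $Q$.
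\end{proof}

\begin{proposition}\label{prop:functor}
Restriction to $Q$ is an isomorphism of tensor C$^*$-categories from $\cE(P \subset M)$ onto $\cE(N \subset Q)$.
\end{proposition}
\begin{proof}
An object $\psi$ of either category multiplies the trace by the constant $c = (\Tr \ot \tau)(\psi(1))$, since its domain is a factor. So its matrix entries $\psi_{ij}$ extend to $N$-$N$-maps on the $\Lt$-space.

Let $\psi \in \cE(P \subset M)$. By Lemma \ref{lem:coarse}, $\Lt(Q)$ is the discrete part of the $N$-$N$-bimodule $\Lt(M)$. It is therefore preserved by each $\psi_{ij}$, and $\psi|_Q \in \cE(N \subset Q)$. The restriction determines $\psi$, because $M = P \vee Q$. In both categories, the morphisms are the matrices over $B$ that intertwine the homomorphisms on $Q$. The tensor products are given by the same formulas.

It remains to extend a given $\psi \in \cE(N \subset Q)$ to $M$. The $\psi_{ij}$ preserve $B$. They also preserve $\Lt(D)$ and $Q^\circ$, since $\Lt(D)$ is the closed span of all copies of $\Lt(N)$ in $\Lt(Q)$. The homomorphism $\id_P \ot \psi|_B : A \to \rB(V) \vnt A$ agrees with $\psi$ on $D$, and its entries preserve $A^\circ$. Together, the two define a homomorphism on the algebraic amalgamated free product of $A$ and $Q$. The entries of the image of a reduced word are iterated strong limits of sums of reduced words, so they have trace zero. Thus this homomorphism multiplies the trace by $c$, and it extends to an object of $\cE(P \subset M)$.
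\end{proof}

By \eqref{eq:dual}, we obtain a fully faithful tensor C$^*$-functor $F : \Bimod_N(Q) \to \Bimod(M)$ whose essential image is $\Bimod_P(M)$.

\subsection{Proof of Theorem \ref{thm:main}: essential surjectivity of $F$}\label{sec:surj}

\begin{lemma}\label{lem:locate}
Every right finite $P$-$M$-bimodule $H$ satisfies $H \preceq \Lt(M) \oplus (K \ot_P \Lt(M))$.
\end{lemma}
\begin{proof}
Let $\theta : P \to A^m$ be a non-zero homomorphism and $q = \theta(1)$. We first show that $\theta(P) \prec_A P$. Choose increasing finite dimensional subalgebras $B_k$ generating $B$. Let $\rE_k$ and $e_k$ be the conditional expectation and the Jones projection of $(P \ot B_k)^m \subset A^m$. For every $u \in \cU(P)$, including $u = 1$, the vectors $\xi_k = qe_kq \in \Lt(q\langle A^m,e_k\rangle q)$ satisfy
\[ \langle \theta(u)\xi_k\theta(u)^*,\xi_k\rangle = \|\rE_k(\theta(u))\|_2^2 \longrightarrow \|q\|_2^2 .\]
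So they are almost central, and property (T) gives $\theta(P) \prec_A P \ot B_k$ for some $k$. A right finite $(P \ot B_k)$-module is right finite over $P$. Hence $\theta(P) \prec_A P$.

By $(\cP_3)$, it follows that $H(\theta)$ is not disjoint from $(\Lt(P) \oplus K) \ot_P \Lt(A)$. The non-zero subbimodules of $H(\theta)$ are of the same form, so \eqref{eq:test} gives
\[ H(\theta) \preceq (\Lt(P) \oplus K) \ot_P \Lt(A) .\]

Now write a non-zero subbimodule of $H$ as $H(\psi)$ with $\psi : P \to M^n$. Property $(\cP_1)$ excludes $\psi(P) \prec_M Q$, so $\psi(P) \prec_M A$ by Theorem \ref{thm:IPP}. Thus $H(\psi)$ is not disjoint from some $H(\theta) \ot_A \Lt(M) \preceq (\Lt(P) \oplus K) \ot_P \Lt(M)$. Apply \eqref{eq:test} again.
\end{proof}

\begin{lemma}\label{lem:infinite}
As a left $D$-module, $\cY$ contains $\Lt(D)^\infty$.
\end{lemma}
\begin{proof}
If a central projection $z \in D$ satisfies $zQ^\circ = 0$, then $zQ \subset D$, and so $zQ(1-z) = 0$. Since $Q$ is a factor different from $D$, we get $z = 0$. Thus $Q^\circ$ is a faithful left $D$-module, and $(Q^\circ)^\infty$ contains $\Lt(D)^\infty$.

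The coarse bimodule $\Lt(P) \ominus \Lt(N)$ is non-zero by $(\cP_1)$, so it has infinite left dimension. Hence $A^\circ \cong \Lt(D)^\infty$ and $\cY \supset Q^\circ \ot_D A^\circ \cong (Q^\circ)^\infty$ as left $D$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be a finite index $M$-$M$-bimodule. As a $P$-$M$-bimodule, write $H = H_1 \oplus H_2$, where $H_1$ is the closed span of the ranges of all maps $\Lt(M) \to H$. We show that $H_2 = 0$. Applied to $H$ and $\ol H$, this gives $H \in \Bimod_P(M)$, which proves the theorem.

Since $H_2$ is disjoint from $\Lt(M)$, Lemma \ref{lem:locate} gives $H_2 \preceq K \ot_P \Lt(M)$. Replacing $K$ by $K^\infty$ and using \eqref{eq:A}, we may view $H_2$ as a $P$-$M$-subbimodule of
\[ K \ot_P \Lt(M) = L_0 \oplus L_1, \qquad\text{where } L_0 = K \ot_P \Lt(A) \text{ and } L_1 = L_0 \ot_D \cY .\]
As $P$-$D$-bimodules, $\Lt(A) \cong \Lt(P) \ot_N \Lt(D)$. So $L_0 \cong K \ot_N \Lt(D)$ and $L_1 \cong K \ot_N \cY$. From $(\cP_3)$ we obtain:
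\begin{itemize}
\item[(i)] as an $N$-$D$-bimodule, $L_0 \oplus L_1$ is coarse;
\item[(ii)] as $N$-$A$-bimodules, $L_0$ is discrete and $L_1$ is coarse.
\end{itemize}

\emph{Step 1. $H_1$ and $H_2$ are $M$-$M$-subbimodules of $H$.}

Let $H_0$ be the discrete part of the $N$-$D$-bimodule $H$. By (i), $H_0 \subset H_1$. Every $P$-$M$-map $\Lt(M) \to H$ sends $\Lt(D)$ into $H_0$. So $H_1$ is the closed span of $H_0M$, which is invariant under $Q$ by Lemma \ref{lem:qr}. It is also invariant under $P$, and hence under $M$.

\smallskip
\emph{Step 2. $H_2 = 0$.}

Let $L$ be the discrete part of the $N$-$A$-bimodule $H_2$. By Step 1 and Lemma \ref{lem:qr}, $L$ is invariant under $Q$. By (ii), $L = H_2 \cap L_0$, so $L$ is also invariant under $P$. Thus $L$ is an $M$-$A$-subbimodule of $H$.

The projection of $L_0 \oplus L_1$ onto $H_2$ is a $P$-$M$-map, so it sends $L_0$ into $L$. Since $L_0M$ is total in $L_0 \oplus L_1 = L_0 \ot_A \Lt(M)$, the set $LM$ is total in $H_2$. As $L \subset L_0$, the formula $\xi \ot x \mapsto \xi x$ defines a unitary $L \ot_A \Lt(M) \to H_2$. This unitary is left $M$-linear, because the two actions on $H$ commute. By \eqref{eq:A} and Lemma \ref{lem:infinite},
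\[ H_2 \supset L \ot_D \cY \supset L^\infty \]
as left $M$-modules. But $H$ has finite left dimension. So $L = 0$, and therefore $H_2 = 0$.
\end{proof}

\subsection{Construction of the inclusion $N \subset P$}\label{sec:P}

The first lemma is the separability argument that goes back to \cite{Co,Po86}. It is used for a similar purpose in \cite{FIT}.

\begin{lemma}\label{lem:K}
Let $P$ be a II$_1$ factor with property (T). There is a discrete $P$-$P$-bimodule $K$ without non-zero central vectors such that $L \preceq \Lt(P) \oplus K$ for every right finite $P$-$P$-bimodule $L$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be as in the definition of property (T). Let $\Theta_n$ be the set of non-zero homomorphisms $\theta : P \to P^n$ for which $H(\theta)$ has no non-zero central vector. In each $\Theta_n$, choose a countable subset that is dense for $\|\cdot\|_2$-convergence on $\Sigma \cup \{1\}$. Let $K$ be the direct sum of the corresponding bimodules.

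Take $\theta \in \Theta_n$ and a sequence $\theta_k \to \theta$ from the chosen subset. The vectors $\xi_k = \theta(1)\theta_k(1)$ in the $P$-$P$-bimodules $\theta(1)\Lt(P^n)\theta_k(1)$ satisfy $\|\xi_k\|_2 \to \|\theta(1)\|_2$ and
\[ \theta(u)\xi_k - \xi_k\theta_k(u) = \theta(1)\bigl(\theta(u) - \theta_k(u)\bigr)\theta_k(1) \longrightarrow 0 \qquad (u \in \Sigma).\]
For large $k$ there is thus a non-zero central vector, whose polar part is a non-zero map $H(\theta_k) \to H(\theta)$. On the other hand, a bimodule with a non-zero central vector contains $\Lt(P)$. So no non-zero right finite bimodule is disjoint from $\Lt(P) \oplus K$, and \eqref{eq:test} applies.
\end{proof}

The next lemma is a form of Popa's local quantization, proved by the convexity argument of \cite{Po81}. A \emph{matrix subalgebra} is a unital subalgebra isomorphic to some $\rM_m(\C)$.

\begin{lemma}\label{lem:paving}
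Let $P$ be a II$_1$ factor, $\cK$ a $P$-$P$-bimodule, $\xi \in \cK$ orthogonal to all central vectors, and $\delta > 0$. For arbitrarily large $m$, there are a matrix subalgebra $C \cong \rM_m(\C)$ of $P$ and minimal projections $p_1,\dots,p_m \in C$ with sum $1$ such that $\|\sum_i p_i\xi p_i\| < \delta$.
\end{lemma}
\begin{proof}
For a matrix subalgebra $C$, let $\xi_C$ be the projection of $\xi$ onto the $C$-central vectors. The element of minimal norm in the closed convex hull of $\{u\xi_Cu^* \mid u \in \cU(C' \cap P)\}$ is $P$-central. It is also orthogonal to the $P$-central vectors, so it is $0$. Hence, if $\xi_C \neq 0$, some $u \in \cU(C' \cap P)$ satisfies $\operatorname{Re}\langle u\xi_Cu^*,\xi_C\rangle < \frac12\|\xi_C\|^2$. Approximating $u$ strongly, we may assume that it lies in a matrix subalgebra $C_1 \subset C' \cap P$. Then
\[ \|\xi_{C \vee C_1}\|^2 \leq \bigl\|\tfrac12(\xi_C + u\xi_Cu^*)\bigr\|^2 \leq \tfrac34\|\xi_C\|^2 .\]
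Iterating and then enlarging $C$, we find $C \cong \rM_m(\C)$ with $m$ as large as we like and $\|\xi_C\|^2 + \frac{1}{m+1}\|\xi\|^2 < \delta^2$.

As a $C$-$C$-bimodule, $\cK \cong \Lt(C) \ot V$. The operator $\eta \mapsto \sum_i p_i\eta p_i$ is then $e \ot 1$, where $e$ is the projection onto the span of the $p_i$. Conjugate the $p_i$ by a Haar distributed unitary of $C$. The adjoint representation on $C \ominus \C$ is irreducible, so the mean of $e$ is $1$ on $\C$ and $\frac{m-1}{m^2-1} = \frac{1}{m+1}$ on $C \ominus \C$. The mean of $\|\sum_i p_i\xi p_i\|^2$ is therefore less than $\delta^2$.
\end{proof}

A \emph{Pauli basis} in $P$ is a tuple $(w_0,w_1,w_2,w_3)$, where $w_0 = 1$, the elements $w_1,w_2$ are anticommuting self-adjoint unitaries, and $w_3 = -\mathrm{i}w_1w_2$. It is an orthonormal basis of a copy of $\rM_2(\C)$ and consists of self-adjoint unitaries.

\begin{lemma}\label{lem:pauli}
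Let $P$ be a II$_1$ factor, $\cK$ a $P$-$P$-bimodule and $\varepsilon > 0$. Let $\Xi,\Xi'$ be finite subsets of the unit ball of $\cK$, with $\Xi$ orthogonal to all central vectors. There is a Pauli basis $(w_\mu)$ in $P$ such that
\[ |\langle w_\mu \xi w_\nu,\eta\rangle| < \varepsilon \qquad\text{for all } \xi \in \Xi,\ \eta \in \Xi',\ (\mu,\nu) \neq (0,0). \]
\end{lemma}
\begin{proof}
Fix $\delta > 0$. Apply Lemma \ref{lem:paving} to the direct sum of the vectors in $\Xi$. Take $m$ so large that $\|p\xi\|,\|\xi p\| < \delta$ for all $\xi \in \Xi$ and all projections $p$ of trace $1/m$. Fix a Pauli basis $(\sigma_\mu)$ in $C' \cap P$. For $1 \leq i \leq m$, choose independent uniform signs $s_i^1,s_i^2$, and put $s_i^0 = 1$ and $s_i^3 = s_i^1s_i^2$. Then
\[ w_\mu = \sum_i s_i^\mu \, p_i\sigma_\mu \]
is a Pauli basis. We estimate the root mean square of each coefficient.

If $\mu \neq 0 = \nu$, the coefficient is $\sum_i s_i^\mu\langle\sigma_\mu p_i\xi,p_i\eta\rangle$. Its mean square is at most $\sum_i\|p_i\xi\|^2\|p_i\eta\|^2 \leq \delta^2$. The case $\mu = 0 \neq \nu$ is symmetric.

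If $\mu,\nu \neq 0$, the coefficient is $\sum_{i,j} s_i^\mu s_j^\nu c_{ij}$, with constants $|c_{ij}| \leq \|p_i\xi p_j\|\,\|p_i\eta p_j\|$. By Cauchy--Schwarz, the diagonal terms contribute at most $\|\sum_i p_i\xi p_i\| < \delta$. Off-diagonal terms belonging to different sets $\{i,j\}$ are orthogonal random variables. So their sum has mean square at most
\[ 2\sum_{i \neq j}|c_{ij}|^2 \leq 2\delta^2\sum_{i,j}\|p_i\eta p_j\|^2 \leq 2\delta^2 .\]

Each of the $15|\Xi||\Xi'|$ coefficients thus has root mean square at most $3\delta$. For small $\delta$, some choice of signs makes the sum of their squared moduli less than $\varepsilon^2$.
\end{proof}

\begin{proposition}[cf.\ \cite{Po21,FIT}]\label{prop:coarse}
Let $P$ be a II$_1$ factor and $K$ a $P$-$P$-bimodule without non-zero central vectors. There is a hyperfinite II$_1$ subfactor $N \subset P$ such that $K$ and $\Lt(P) \ominus \Lt(N)$ are coarse $N$-$N$-bimodules.
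\end{proposition}
\begin{proof}
Put $\cK = \Lt(P) \oplus K$ and let $(\xi_j)_{j \geq 0}$ be dense in its unit ball. We construct increasing matrix subalgebras $N_k \cong \rM_2(\C)^{\ot k}$ of $P$, with increasing orthonormal bases $W_k$ of self-adjoint unitaries. We start from $W_0 = \{1\}$.

Suppose that $N_k$ is given, and put $P_k = N_k' \cap P$. The $P_k$-central vectors of $\cK$ are exactly the elements of $N_k \subset \Lt(P)$. Indeed, $\cK \cong \Lt(N_k) \ot \cK_k$ as a bimodule over $P = N_k \ot P_k$, where $\cK_k$ is the space of $N_k$-central vectors, and the $P_k$-central vectors of $\cK_k$ are $P$-central. Let $\xi_j^k$ be the projection of $\xi_j$ onto $\cK \ominus N_k$. Apply Lemma \ref{lem:pauli} to $P_k$, with
\[ \Xi = \{x\xi_j^ky \mid x,y \in W_k,\ j \leq k\}, \qquad \Xi' = \{\xi_j^k \mid j \leq k\} \cup \{1\}, \qquad \varepsilon = 100^{-k} .\]
Let $W_{k+1} = \{xw_\mu \mid x \in W_k,\ 0 \leq \mu \leq 3\}$ and let $N_{k+1}$ be its span. For $j \leq k$, we have
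\begin{align}
|\langle x\xi_j^ky,\xi_j^k\rangle| &\leq 100^{-k} && \text{for } (x,y) \in (W_{k+1} \times W_{k+1}) \setminus (W_k \times W_k), \label{eq:c1}\\
|\langle \xi_j^k,x\rangle| &\leq 100^{-k} && \text{for } x \in W_{k+1} \setminus W_k . \label{eq:c2}
\end{align}

Put $W = \bigcup_k W_k$ and $N = W''$, a hyperfinite II$_1$ factor. Fix $j$ and let $\xi = \lim_k \xi_j^k$ be the projection of $\xi_j$ onto $\cK \ominus \Lt(N)$. Let $k \geq j$. Since $|W_{k+1}| = 4^{k+1}$, \eqref{eq:c2} gives $\|\xi_j^{k+1} - \xi_j^k\| \leq 2 \cdot 50^{-k}$. Hence $\|\xi - \xi_j^k\| \leq 3 \cdot 50^{-k}$. So the numbers $c_{x,y} = \langle x\xi y,\xi\rangle$ satisfy $|c_{x,y}| \leq 7 \cdot 50^{-k}$ for the pairs in \eqref{eq:c1}, of which there are at most $16^{k+1}$. Therefore
\[ h = \sum_{x,y \in W} c_{x,y}\, x \ot y^\op \]
converges absolutely in $N \vnt N^\op$. The identity $\langle a\xi b,\xi\rangle = (\tau \ot \tau)(h(a \ot b^\op))$ holds for $a,b \in W$. By normality in each variable, it holds for all $a,b \in N$. It follows that $h \geq 0$ and that $a\xi b \mapsto (a \ot b^\op)h^{1/2}$ embeds $\ol{N\xi N}$ into $\Lt(N) \ot \Lt(N)$. As $j$ varies, these subbimodules span $\cK \ominus \Lt(N)$, which is thus coarse.
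\end{proof}

\subsection{Conclusion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume first that $Q \neq N \vee B$. Take the family $(P_i)_{i \in I}$ of Theorem \ref{thm:Oz}. After discarding countably many indices, every $P_i$ satisfies $(\cP_1)$. Lemma \ref{lem:K} and Proposition \ref{prop:coarse} give a hyperfinite subfactor of $P_i$ satisfying $(\cP_2)$ and $(\cP_3)$. Identify it with $N$ by any isomorphism. Theorem \ref{thm:main} gives a II$_1$ factor $M_i \supset P_i$ with $\Bimod(M_i) \simeq \Bimod_N(Q)$.

If $M_i$ is stably isomorphic to $M_j$, then $P_i$ embeds into some $M_j^n$. For fixed $j$, this happens for only countably many $i$, by Theorem \ref{thm:Oz}. So the $M_i$ fall into uncountably many stable isomorphism classes.

Assume now that $Q = N \vnt B$. Choose an automorphism $\alpha$ of $N$ with $\alpha^2$ outer, and put
\[ \widetilde Q = \rM_2(\C) \ot Q, \qquad \widetilde N = \{\operatorname{diag}(x,\alpha(x)) \mid x \in N\} .\]
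The elements $e_{ij} \ot xb$, with $x \in N$ and $b \in B$, quasi-normalize $\widetilde N$. The relative commutant of $\widetilde N$ is $B \oplus B$, which is hyperfinite and generates only diagonal matrices together with $\widetilde N$. So the first case applies to $\widetilde N \subset \widetilde Q$. It remains to show that the tensor equivalence $H \mapsto \rM_2(\C) \ot H$ identifies $\Bimod_N(Q)$ with $\Bimod_{\widetilde N}(\widetilde Q)$.

For an $N$-$Q$-bimodule $H$, let $H^{(k)}$ denote $H$ with its left action twisted by $\alpha^k$. Put $X = \Lt(Q)$. We have to check that
\[ H \preceq X \quad\Longleftrightarrow\quad H \oplus H^{(1)} \preceq X \oplus X^{(1)} .\]
The forward implication is clear. Conversely, the right-hand side gives both $H \preceq X \oplus X^{(1)}$ and $H \preceq X^{(-1)} \oplus X$. So the part of $H$ disjoint from $X$ is $\preceq X^{(1)}$ and $\preceq X^{(-1)}$. As $N$-$N$-bimodules, $X^{(1)}$ and $X^{(-1)}$ are multiples of non-isomorphic irreducible bimodules, since $\alpha^2$ is outer. That part is therefore zero.
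\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:depth}, each of the two descriptions of $\Bimod(Q \subset Q_1)$ gives either $\Bimod_N(Q)$ or the trivial category $\Bimod_N(N)$. Apply Theorem \ref{thm:B} to $N \subset Q$ or to $N \subset N$.
\end{proof}

\section{Applications}

All applications in \cite{FR} are deduced there from Theorem \ref{thm:A}. Two of them can be read off directly from Theorem \ref{thm:B}. Let $R$ denote the hyperfinite II$_1$ factor.

\begin{corollary}[\cite{FR}]
Let $\cC$ be a finite tensor C$^*$-category, or the category $\Repfin(G)$ of finite dimensional unitary representations of a countable group $G$. Then $\cC \simeq \Bimod(M)$ for uncountably many pairwise non stably isomorphic II$_1$ factors $M$.
\end{corollary}
\begin{proof}
A finite tensor C$^*$-category $\cC$ is equivalent to a full tensor subcategory of $\Bimod(R)$ by \cite{HY}. Let $X$ be the direct sum of representatives of its irreducible objects. Let $Q$ be the commutant of the right action on $X$, and let $N \subset Q$ be the left action of $R$. This inclusion has finite index, so Theorem \ref{thm:B} applies. The Morita equivalence between $Q$ and $R$ identifies $\Bimod_N(Q)$ with the category of $H \in \Bimod(R)$ such that $X \ot_R H \preceq X$ and $X \ot_R \ol H \preceq X$. Since $\Lt(R) \subset X$, this category is $\cC$.

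For a countable group $G$, take an outer action on $N = R$ and put $Q = N \rtimes G$. Then $N$ is regular in $Q$ and $N' \cap Q = \C$. For $\psi \in \cE(N \subset Q)$, the element $\psi(u_g)(1 \ot u_g^*)$ commutes with $N$. So $\psi(u_g) = \pi(g) \ot u_g$ for a finite dimensional unitary representation $\pi$, and every such $\pi$ occurs. This correspondence respects morphisms and tensor products, so \eqref{eq:dual} gives $\Bimod_N(Q) \simeq \Repfin(G)$.
\end{proof}

\end{document}
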